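\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tSym}{\widetilde S}
\newcommand{\tAlt}{\widetilde A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
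\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Navarro's conjecture and Schur indices in double covers]
{On Navarro's conjecture and Schur indices in double covers of symmetric
and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Turull's refinement of the Alperin--McKay conjecture for all
blocks of the double covers of the symmetric and alternating groups, at
every prime. The bijection commutes with the whole absolute Galois group
of $\Q_p$, preserves $p$-local Schur indices, and satisfies the
Isaacs--Navarro congruence. We then show that every simple alternating
group satisfies the inductive Alperin--McKay--Navarro condition at every
prime.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite group $G$. For a $p$-subgroup $D$ of $G$, let
$\Irr_0(G\mid D)$ be the set of height-zero characters in the $p$-blocks
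with defect group $D$. The Alperin--McKay conjecture asks for a bijection
from $\Irr_0(G\mid D)$ to $\Irr_0(N_G(D)\mid D)$ which respects the Brauer
correspondence.

Navarro \cite{Nav04} conjectured that this bijection can be made
equivariant under the group $\cH$ of automorphisms of $\Q^{\rm ab}$ that
act on the roots of unity of order prime to $p$ as a power of
$\xi\mapsto\xi^p$. Once $\Q^{\rm ab}$ is embedded in $\overline\Q_p$, the
groups $\cH$ and $\Gal(\overline\Q_p/\Q_p)$ induce the same permutations
of characters. Turull \cite{Tu08} strengthened the conjecture by requiring
also the degree congruence of Isaacs--Navarro \cite{IN} and the equality
of Schur indices over $\Q_p$. Navarro's conjecture has been reduced to
inductive conditions on simple groups, by Navarro--Sp\"ath--Vallejo
\cite{NSV} for characters of $p'$-degree and by Chen \cite{Chen} for
arbitrary blocks.

For alternating groups, Navarro's conjecture is due to Nath \cite{Nath} and
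Brunat--Nath \cite{BN1}. The inductive conditions, however, involve the
covering groups. For the double covers and odd $p$, Michler--Olsson
\cite{MO} treated the Alperin--McKay conjecture and Gramain \cite{Gr} the
degree congruence. Recently, Brunat and Nath \cite{BN3} repaired the local
construction of \cite{MO} and obtained bijections that are equivariant
under the subgroup $G(p)$ of $\cH$ fixing all roots of unity of order prime
to $p$. This leaves open the action of the Frobenius automorphism. Du and
Huang \cite{DH} obtained Turull's refinement for RoCK blocks with abelian
defect groups. Without blocks, the case $p=2$ of Navarro's conjecture is
known for all finite groups \cite{RSF}, and the work \cite{Jo,Tapp} on
groups of Lie type bears on $A_5$ and $A_6$.

\medskip
In this paper we prove all of these refinements for the double covers. For
$n\geq2$ and $\eta=\pm1$, let $\tSym_n=\tSym_n^\eta$ be generated by a
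central involution $z$ and by $t_1,\dots,t_{n-1}$, with
\[
t_i^2=(t_it_{i+1})^3=z^{(1-\eta)/2},\qquad t_it_j=zt_jt_i\quad(|i-j|>1).
\]
Let $\eps$ be the sign character and $\tAlt_n=\ker\eps$. Spin characters
are those on which $z$ acts as $-1$, and $\eps\chi$ is the associate of
$\chi$. For an irreducible character $\chi$ of a group $G$, we denote by
$\br(\chi)$ the Brauer class of the simple factor of $\Q_p(\chi)G$
belonging to $\chi$. Its order is the Schur index of $\chi$ over $\Q_p$.

\begin{theorem}\label{thm:main}
Let $p$ be any prime, let $G$ be $\tSym_n^{+}$, $\tSym_n^-$ or $\tAlt_n$,
let $D$ be a defect group of a $p$-block of $G$, and set $N=N_G(D)$. There
is a bijection
\[
\Omega:\Irr_0(G\mid D)\longrightarrow\Irr_0(N\mid D)
\]
which respects the Brauer correspondence and the action of $z$, such that:
\begin{enumerate}[\rm(i)]
\item $\Omega$ is $\cH$-equivariant;
\item $\br(\Omega(\chi))=\br(\chi)$;
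\item $\chi(1)_{p'}\equiv\pm|G:N|_{p'}\,\Omega(\chi)(1)_{p'}\pmod p$;
\item $\Omega$ commutes with association if $G=\tSym_n$, and with
conjugation by $N_{\tSym_n}(D)$ if $G=\tAlt_n$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{BN3} and its blockwise version follow by taking
$p$ odd and $\eta=-1$, and restricting (i) to $G(p)$. Our second result
settles the alternating groups in both reduction theorems, so that
Navarro's conjecture for arbitrary finite groups now depends only on the
groups of Lie type and the sporadic groups.

\begin{theorem}\label{thm:inductive}
For every $n\geq5$ and every prime $p$, the group $A_n$ satisfies the
inductive Alperin--McKay--Navarro condition of \cite{Chen}. In particular,
it satisfies the inductive Galois--McKay condition of \cite{NSV}.
\end{theorem}

Our strategy is to compare algebras instead of Galois signs. An association
class of spin characters determines a central simple superalgebra over
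$\Q_p$. Its class in the Brauer--Wall group records the association type,
the Galois action and the Schur indices at once. After tensoring with a
Clifford algebra, the twisted group algebra of a permutation group becomes
an untwisted crossed product, so direct products and wreath products can be
handled without factor sets. A bar partition $\lambda$ then has the class
of a multiple of the quadratic form $\sum\lambda_ix_i^2$, and the theorem
reflects the decomposition of this form along the $p$-bar core tower.

The labelling by towers comes from \cite{MO,BN3}. The global invariant goes
back to Turull \cite{Tu92}, whose work was recast in the Brauer--Wall group
by Hoffman \cite{Ho}. The behaviour of the Galois action under the
decomposition into core and quotient was studied in \cite{BN2}. The main
new step is the determination of the local algebra over $\Q_p$.

\medskip
Section~\ref{sec:global} computes the global invariant and
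Section~\ref{sec:local} the local one. Section~\ref{sec:nonspin} deals with
non-spin characters and with the prime $2$. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:inductive} in
Section~\ref{sec:inductive}.

\section{Spin characters and the global invariant}\label{sec:global}

Throughout, $F=\Q_p$. For $x,y\in F^\times$, we write $x\sim y$ if $x/y$ is
a square, and $x\approx y$ if $x/y\in p^{\Z}(1+p\Z_p)$. For an odd integer
$h$, we put $h^*=(-1)^{(h-1)/2}h$. Our reference for partitions, bar
partitions (partitions with distinct parts) and their blocks is \cite{Ol}.

\subsection{Association and the Brauer--Wall group}

We recall some facts from \cite[Chapter~IV]{Lam}. A finite-dimensional
$F$-superalgebra $A=A_0\oplus A_1$ is \emph{central simple} if it has no
proper non-zero graded ideal and the even part of its centre is $F$. Under
the graded tensor product $\ho$, and modulo the algebras $\End(W)$ of
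superspaces $W$, these algebras form an abelian group, the
\emph{Brauer--Wall group}. We write it additively, and $[A]$ is the class
of $A$. If $e\neq0$ is an even idempotent of $A$, then $[eAe]=[A]$.

Let $C\la b_1,\dots,b_r\ra$ be the Clifford algebra on odd anticommuting
generators with squares $b_i\in F^\times$. Its class is $\sum\la b_i\ra$,
where $\la b\ra=[C\la b\ra]$ depends only on the square class of $b$.
Moreover $C\la b,-b\ra\simeq\End(F^{1|1})$, so $\la b\ra+\la-b\ra=0$. For a
partition $\lambda$, we set $\la b\lambda\ra=\sum_i\la b\lambda_i\ra$.

A central simple superalgebra with $A_1\neq0$ contains an element $u$ with
$u^2=\delta\in F^\times$ such that one of the following holds.
\begin{enumerate}[$\star$]
\item \textbf{Even type.} The ungraded algebra $A$ is central simple,
$Z(A_0)=F\oplus Fu$, and $u$ anticommutes with $A_1$.
\item \textbf{Odd type.} The algebra $A_0$ is central simple, $u$ is odd
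and central, and $A=A_0\otimes F[u]$.
\end{enumerate}
The type, the square class of $\delta$, and the Brauer class of $A$
(respectively of $A_0$) depend only on $[A]$.

A \emph{component} of a semisimple superalgebra is a minimal graded ideal.
Let $H$ be a finite group graded by a character $\eps$ of order $2$, and
let $A$ be a component of $FH$. We write $\Irr(A)$ and $\Irr(A_0)$ for the
irreducible characters of $H$ and of $\ker\eps$ belonging to $A$ and $A_0$.

\begin{lemma}\label{lem:BW}
Let $A$ and $A'$ be central simple components of two such group algebras,
with $[A]=[A']$. There are $\cH$-equivariant bijections
$\Irr(A)\to\Irr(A')$ and $\Irr(A_0)\to\Irr(A'_0)$ which preserve $\br$. The
first commutes with association, and the second with conjugation by odd
elements. If $\chi$ corresponds to $\chi'$, then
$\chi(1)^2/\chi'(1)^2=\dim A/\dim A'$.
\end{lemma}

\begin{proof}
Choose $u\in A$ and $u'\in A'$ with the same square $\delta$. In the even
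type, $\Irr(A)$ consists of one $F$-valued character, whose Brauer class is
that of $A$. The set $\Irr(A_0)$ consists of two characters of half its
degree, on which $u$ acts as $\pm\sqrt\delta$. Odd elements exchange them,
and their simple factors are corners of $A\otimes F(\sqrt\delta)$. In the
odd type, $\Irr(A_0)$ consists of one $F$-valued character, whose Brauer
class is that of $A_0$. Its two extensions are associate, $u$ acts on them
as $\pm\sqrt\delta$, and their simple factors are
$A_0\otimes F(\sqrt\delta)$. In both types we match the members of a pair
according to the eigenvalues of $u$ and $u'$.
\end{proof}

Suppose that $\chi\in\Irr(H)$ is afforded by an $FH$-module $W$. If
$\eps\chi=\chi$, there is an \emph{associator} $J\in\GL(W)$, unique up to a
scalar, with $Jh=\eps(h)hJ$ for all $h\in H$. We let $\delta(\chi)$ be the
scalar $J^2$, taken modulo squares. This definition also applies when
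$\eps$ is trivial, and then gives $\delta(\chi)=1$.

\begin{lemma}\label{lem:split}
Assume that $\eps\neq1$, and let $d=\dim W$. The component of $FH$ to which
$\chi$ belongs is $M_d(F)\otimes C\la1\ra$ if $\eps\chi\neq\chi$, and
$M_{d/2}(F)\otimes C\la1,-\delta(\chi)\ra$ if $\eps\chi=\chi$. Here the
matrix factors are purely even.
\end{lemma}

\begin{proof}
In the first case the component is $M_d(F)\times M_d(F)$, and its even part
is the diagonal. In the second it is $\End(W)$, graded by conjugation by
$J$. Since $J$ is conjugate to $-J$, we may write $W=F^{d/2}\otimes F^2$
and $J=1\otimes J_0$, where
$J_0=\left(\begin{smallmatrix}0&\delta(\chi)\\1&0\end{smallmatrix}\right)$.
The matrices $x=\operatorname{diag}(1,-1)$ and $xJ_0$ are odd, anticommute,
generate $M_2(F)$, and have squares $1$ and $-\delta(\chi)$.
\end{proof}

\subsection{Sergeev algebras and bar partitions}

For a superalgebra $E$, let $E\wr S_r=E^{\ho r}\rtimes S_r$, where $S_r$ is
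even and permutes the factors with the usual sign rule. For
$b\in F^\times$, the \emph{Sergeev algebra} is
$\cS_r(b)=C\la b\ra\wr S_r$.

Set $a=-\eta/2$ and $C_n=C\la a,\dots,a\ra$, with generators
$c_1,\dots,c_n$. Let $s_i=(i,i+1)$ and $v_i=c_i-c_{i+1}$. Conjugation by
$v_i$ acts as $-s_i$ on the span of the $c_j$, so $v_is_i\in\cS_n(a)$
anticommutes with every $c_j$. From $v_i^2=-\eta$ and
$v_iv_{i+1}+v_{i+1}v_i=\eta$, one checks that $t_i\mapsto v_is_i$,
$z\mapsto-1$ respects the relations of $\tSym_n$. A lift of $g\in S_n$ is
sent into $C_n^\times g$. Let $H\leq S_n$ have preimage $\widetilde H$ in
$\tSym_n$, and put $\cT(H)=F\widetilde H/(z+1)$. We obtain the well-known
decomposition
\begin{equation}\label{eq:sergeev}
\cS(H):=C_n\rtimes H=C_n\ho\cT(H),
\end{equation}
in which $\cT(H)$ is the supercentralizer of $C_n$. Hence
$A\mapsto C_n\ho A$ is a bijection between the components of $\cT(H)$ and
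those of $\cS(H)$. It preserves central simplicity and adds $n\la a\ra$ to
the class. To keep track of degrees, we attach to a component $E$ of
$\cS(H)$ the number
\[
\kappa(E)=4^n|H|^2/\dim E .
\]

For a partition $\mu$, let $h(\mu)$ be the product of its hook lengths. For
a bar partition $\lambda$ with $\ell(\lambda)$ parts, the product of the
bar lengths is
\begin{equation}\label{eq:bar}
\bar h(\lambda)=\prod_i\lambda_i!\,\prod_{i<j}
\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j},
\end{equation}
and we set $k(\lambda)=2^{\ell(\lambda)}\bar h(\lambda)^2$.

\begin{proposition}\label{prop:global}
The components $\cS^\lambda(b)$ of $\cS_n(b)$ are labelled by the bar
partitions $\lambda$ of $n$. They are central simple, and
\[
[\cS^\lambda(b)]=\la b\lambda\ra,\qquad
\dim\cS^\lambda(b)=4^n\,n!^2/k(\lambda).
\]
\end{proposition}

\begin{proof}
Let $e_\mu$ be the idempotent of the trivial character of the Young
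subgroup $S_\mu$. Over $\overline F$ the following is known
\cite[\S3.3]{CW}. The simple supermodules $D^\lambda$ are labelled by bar
partitions, in agreement with Schur's labelling of spin characters, and the
corresponding components have the stated dimensions. With
$\ell=\ell(\lambda)$, the endomorphism algebra of $D^\lambda$ has dimension
$2^{\ell-2\lfloor\ell/2\rfloor}$. The characteristic map sends $D^\lambda$
to $2^{-\lfloor\ell/2\rfloor}Q_\lambda$, and the left ideal generated by
$e_\mu$ to $q_\mu$. For a bar partition $\mu$, the difference $q_\mu-Q_\mu$
is a combination of the $Q_\lambda$ with $\lambda$ strictly dominating
$\mu$ \cite[III.8]{Mac}.

It follows that $\lambda$ is the largest bar partition $\mu$ with
$e_\mu D^\lambda\neq0$. As the $e_\mu$ are rational, each component is
Galois stable, and descends to a central simple component
$E=\cS^\lambda(b)$. Moreover $D^\lambda$ has multiplicity
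$2^{\lfloor\ell/2\rfloor}$ in $\overline F\otimes Ee_\lambda$, so
$\dim e_\lambda Ee_\lambda=2^\ell$.

Let $y_j$ be the sum of the Clifford generators indexed by the $j$th orbit
of $S_\lambda$. The $y_j$ commute with $e_\lambda$, anticommute with each
other, and satisfy $y_j^2=b\lambda_j$. They define a homomorphism
$C\la b\lambda_1,\dots,b\lambda_\ell\ra\to e_\lambda Ee_\lambda$. It is
injective by graded simplicity, and therefore bijective.
\end{proof}

\subsection{The $p$-bar core tower}

Assume that $p$ is odd, and put $e_\beta=(p^\beta-1)/2$. As in \cite{BN3},
we denote row $\beta$ of the $p$-bar core tower of $\lambda$ by
$\cC_\beta(\lambda)=(\lambda_\beta^{(0)},\dots,\lambda_\beta^{(e_\beta)})$.
It consists of the cores of the components of the $\beta$th iterated
quotient. The first entry is a bar partition and the others are ordinary
partitions. For any tuple $\cC=(\mu^{(0)},\mu^{(1)},\dots)$ of this shape,
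put $k(\cC)=k(\mu^{(0)})\prod_{j\geq1}h(\mu^{(j)})^2$. Parts (ii) and (iii)
below are in substance due to Gramain \cite{Gr} and Fong \cite{Fo}.

\begin{proposition}\label{prop:tower}
Let $\lambda$ be a bar partition and $\mu$ a partition. Then
\begin{enumerate}[\rm(i)]
\item $\la b\lambda\ra=\sum_{\beta\geq0}\la bp^\beta\lambda_\beta^{(0)}\ra$
for every $b\in F^\times$;
\item $k(\lambda)\approx\prod_{\beta\geq0}k(\cC_\beta(\lambda))$;
\item $h(\mu)^2\approx\prod_\pi h(\pi)^2$, where $\pi$ runs over the
entries of the $p$-core tower of $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma$ be the $p$-bar core of $\lambda$, and let
$\alpha=(\alpha^{(0)},\alpha^{(1)},\dots)$ be its $p$-bar quotient. The
parts of $\lambda$ divisible by $p$ are those of $p\alpha^{(0)}$. One
reaches $\gamma$ by moves of three kinds: replacing a part $x>p$ by $x-p$,
deleting a part $p$, and deleting two parts $j$ and $p-j$.

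(i) If $p\nmid x$, then $x-p\sim x$. Also $p-j\sim-j$. So the sum of the
$\la bx\ra$ over the parts $x$ prime to $p$ is unchanged by the moves. This
gives $\la b\lambda\ra=\la b\gamma\ra+\la bp\alpha^{(0)}\ra$, and we
iterate.

(iii) If $x_1>x_2>\cdots$ is a $\beta$-set for $\mu$, then
$h(\mu)=\prod x_i!/\prod_{i<j}(x_i-x_j)$. Omitting all factors divisible by
$p$ gives the product of the hook lengths prime to $p$. By Wilson's
theorem, replacing some $x_i$ by $x_i-p$ changes this product modulo $p$ at
most by a sign. So it is congruent, up to sign, to $h$ of the $p$-core. The
other hook lengths are $p$ times those of the $p$-quotient, and we iterate.

(ii) Let $\bar h'$ be obtained from \eqref{eq:bar} by omitting the factors
divisible by $p$, and let $\ell'$ be the number of parts prime to $p$.
Moves of the first two kinds fix $\ell'$, and fix $\bar h'$ modulo $p$ up
to sign. In a move of the third kind, the factors involving any other part
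cancel modulo $p$ up to sign. So $\bar h'$ loses the factor
$\pm j!\,(p-j)!/(p-2j)\equiv\pm1/2$, while $\ell'$ drops by $2$. Hence
$2^{\ell'}\bar h'^2\equiv k(\gamma)\pmod p$. The bar lengths divisible by
$p$ are $p$ times the bar and hook lengths of $\alpha$ \cite[\S4]{Ol}, and
$\ell(\lambda)=\ell'+\ell(\alpha^{(0)})$. Thus
$k(\lambda)\approx k(\gamma)k(\alpha)$, and we conclude by induction and
(iii).
\end{proof}

\section{Local spin characters}\label{sec:local}

In this section $p$ is odd. We identify a $p$-subgroup of $S_n$ with the
Sylow $p$-subgroup of its preimage in $\tSym_n$.

\subsection{The reduced local normalizer}\label{sub:normalizer}

Let $B$ be a spin block of $\tSym_n$ with $p$-bar core $\gamma$ and weight
$w>0$. Put $m=|\gamma|$, and write $pw=\sum_{\beta\geq1}n_\beta p^\beta$
with $0\leq n_\beta<p$. We use the following facts from \cite{Ca},
\cite[\S2]{MO} and \cite[\S13]{Ol}. The block $B$ consists of all spin
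characters with core $\gamma$. Those of height zero are the ones for which
$\cC_\beta(\lambda)$ has total size $n_\beta$ for all $\beta\geq1$. A Sylow
$p$-subgroup $D$ of $S_{pw}$ is a defect group of $B$. The Brauer
correspondent $b$ of $B$ consists of the spin characters of
$N_{\tSym_n}(D)$ lying over a character of $\tSym_m$ labelled by $\gamma$.
Since the latter has defect zero, the theorems of Clifford and It\^o show
that a character of $b$ has height zero if and only if $D'$ is in its
kernel.

Let $X_\beta$ be the group of permutations
$(x_i)\mapsto(x_i+f_i(x_1,\dots,x_{i-1}))$ of $\Fp^\beta$. It is a Sylow
$p$-subgroup of $S_{p^\beta}$, with normalizer $L_\beta=X_\beta\rtimes T$,
where $T=(\Fp^\times)^\beta$ acts coordinatewise. With
$G_p=\Fp\rtimes\Fp^\times$, we have
\begin{equation}\label{eq:normalizer}
N_{S_n}(D)=S_m\times\prod_{\beta\geq1}L_\beta\wr S_{n_\beta},\qquad
L_\beta/X_\beta'\simeq G_p^\beta .
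\end{equation}
On each factor $G_p$, the sign character is the Legendre symbol of
$\Fp^\times$.

The group $G_p$ has $p-1$ linear characters, all $F$-valued, and one
further irreducible character $\Phi$, of degree $p-1$, which is afforded
over $\Q$. Only $\Phi$ is self-associate. The quadratic Gauss sum in the
group algebra of the normal subgroup $\Fp$ acts as an associator, so
$\delta(\Phi)\sim p^*$.

For $H=L_\beta\wr S_r$, let $\overline\cS(H)$ and $\overline\cT(H)$ be
obtained by multiplying $\cS(H)$ and $\cT(H)$ by the central idempotent of
the trivial character of $(X_\beta')^r$. Formation of $\cS(H)$ visibly
takes direct products of permutation groups to graded tensor products, and
wreath products to wreath products. The lift of odd order of an element of
$X_\beta$ is a word in $z$ and the $t_i$ supported on the same $p^\beta$
points, so these identifications respect the idempotents. Hence
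$\overline\cS(L_\beta\wr S_r)=\overline\cS(L_\beta)\wr S_r$, and the
height-zero characters of $b$ belong, through \eqref{eq:sergeev}, to
\begin{equation}\label{eq:localalgebra}
\cS^\gamma(a)\ho\widehat{\bigotimes_{\beta\geq1}}\ 
\overline\cS(L_\beta)\wr S_{n_\beta}.
\end{equation}

\subsection{The elementary factors}

\begin{proposition}\label{prop:elementary}
We have $\overline\cS(L_\beta)=E_0\times E_1\times\dots\times E_{e_\beta}$,
where, for suitable superspaces $W_j$,
\[
E_0\simeq\End(W_0)\ho C\la ap^\beta\ra,\qquad
E_j\simeq\End(W_j)\quad(j\geq1).
\]
Moreover $\kappa(E_0)\approx2$, and $\kappa(E_j)\approx1$ for $j\geq1$.
\end{proposition}

\begin{proof}
Put $q=p^\beta$, and let $V\subset C_q$ be the span of the generators, with
the quadratic form $v\mapsto v^2$. As a $T$-module with a form, $V$ is the
$\beta$th tensor power of the permutation module $V_1$ with orthonormal
basis $(f_x)_{x\in\Fp}$, the form being scaled by $a$.

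Each character $\theta$ of $\Fp^\times$ takes values in $F$ and gives an
eigenvector $v_\theta=\sum_{x\neq0}\theta(x)f_x$. The inner product of
$v_\theta$ and $v_{\theta'}$ is $p-1$ if $\theta\theta'=1$, and $0$
otherwise. The plane spanned by $f_0$ and $v_1$ is fixed pointwise, and it
is hyperbolic because $1-p\sim1$. So $V_1$ is the orthogonal sum of the
line belonging to the Legendre symbol and of a sum of two stable totally
isotropic subspaces. Taking tensor powers, we get
\[
V=(U\oplus U^*)\perp Fv,\qquad v^2=a(p-1)^\beta,
\]
where $U$ and $U^*$ are $T$-stable and totally isotropic, and $T$ acts on
$v$ by $\eps$. Put $u=-v^2$. Then $C_q=\End(\Lambda U)\ho C\la-u\ra$.

An element $t\in T$ acts on $\End(\Lambda U)$ as conjugation by
$\rho(t)$, where $\rho$ is the natural representation of $T$ on
$\Lambda U$. Hence $t\mapsto t'=\rho(t)^{-1}t$ is a homomorphism into the
even units of $\cS(T)$. The element $t'$ centralizes $U\oplus U^*$, and
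$t'v=\eps(t)vt'$. Put $y_t=t'$ if $\eps(t)=1$, and $y_t=vt'$ otherwise.
Then $y_t\in C_qt$ supercommutes with $V$, so it is a non-zero scalar
multiple of a lift of $t$. Furthermore $y_sy_t=uy_{st}$ if $s$ and $t$ are
both odd, and $y_sy_t=y_{st}$ otherwise. Since conjugation by $y_t$ acts on
$X_\beta$ as $t$ does, $\overline\cT(L_\beta)$ is obtained from
$F[G_p^\beta]$ by multiplying every product of two odd elements by $u$.

The group $G_p^\beta$ has $p^\beta$ irreducible characters, all afforded
over $F$, and their degrees $d$ are powers of $p-1$. The only
self-associate one is $\Phi^{\boxtimes\beta}$, for which
$\delta=(p^*)^\beta$. By Lemma~\ref{lem:split}, $\overline\cT(L_\beta)$ has
$e_\beta$ components of the form $M_d(F)\otimes C\la u\ra$, and one
component $M_{d/2}(F)\otimes C\la u,-u\delta\ra$. We now tensor with $C_q$
and use $C\la-u,u\ra\simeq\End(F^{1|1})$. As $(p-1)p^*\sim p$, we have
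$-u\delta\sim ap^\beta$, which gives the stated structure. Finally,
$\kappa(E_0)=2^q(|L_\beta|/d)^2\approx2$ and
$\kappa(E_j)=2^{q-1}(|L_\beta|/d)^2\approx1$.
\end{proof}

\subsection{Wreath products}

\begin{proposition}\label{prop:wreath}
The components of $\overline\cS(L_\beta)\wr S_r$ are labelled by the tuples
$\cC=(\mu^{(0)},\dots,\mu^{(e_\beta)})$ of total size $r$ in which
$\mu^{(0)}$ is a bar partition and the other entries are partitions. The
component $E_\cC$ is central simple, and
\[
[E_\cC]=\la ap^\beta\mu^{(0)}\ra,\qquad\kappa(E_\cC)\approx k(\cC).
\]
\end{proposition}

\begin{proof}
The group $S_r$ permutes the factors $E_{j_1}\ho\cdots\ho E_{j_r}$ of the
base algebra, and its orbits correspond to the compositions
$(r_0,\dots,r_{e_\beta})$ of $r$. An orbit contributes the algebra of
matrices of size $r!/\prod r_j!$ over
$\widehat\bigotimes_jE_j\wr S_{r_j}$.

For a superspace $W$, the group $S_r$ acts on
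$\End(W)^{\ho r}=\End(W^{\otimes r})$ by conjugation through its signed
permutation representation on $W^{\otimes r}$, which is even. Hence, for
every superalgebra $R$,
\[
(\End(W)\ho R)\wr S_r\simeq\End(W^{\otimes r})\ho(R\wr S_r).
\]
It follows that
\[
E_0\wr S_{r_0}\simeq\End(W_0^{\otimes r_0})\ho\cS_{r_0}(ap^\beta),\qquad
E_j\wr S_{r_j}\simeq\End(W_j^{\otimes r_j})\otimes FS_{r_j}\quad(j\geq1).
\]
Here $FS_{r_j}$ is split and purely even. Proposition~\ref{prop:global} now
gives the labelling and the classes. It also gives
$\dim E_\cC=r!^2\,2^{r_0}\prod_{j\geq0}(\dim E_j)^{r_j}/k(\cC)$, so that
$\kappa(E_\cC)=2^{-r_0}\prod_{j\geq0}\kappa(E_j)^{r_j}\,k(\cC)\approx
k(\cC)$.
\end{proof}

\begin{theorem}\label{thm:spin}
The components of $F\tSym_n$ and of $FN_{\tSym_n}(D)$ to which the
height-zero characters of $B$ and $b$ belong are central simple. There is a
bijection $A\mapsto A'$ between them such that
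\[
[A]=[A'],\qquad\dim A/\dim A'\approx|\tSym_n:N_{\tSym_n}(D)|^2 .
\]
\end{theorem}

\begin{proof}
Since $n_\beta<p$, all entries of a tuple of total size $n_\beta$ are
cores. So the height-zero labels $\lambda$ and the components of
\eqref{eq:localalgebra} correspond bijectively under
\[
\lambda\longmapsto\cS^\gamma(a)\ho\widehat{\bigotimes_{\beta\geq1}}
E_{\cC_\beta(\lambda)}.
\]
By Propositions~\ref{prop:global} and~\ref{prop:wreath}, this component has
class $\sum_{\beta\geq0}\la ap^\beta\lambda_\beta^{(0)}\ra$, and its
$\kappa$ is $\approx\prod_{\beta\geq0}k(\cC_\beta(\lambda))$. By
Proposition~\ref{prop:tower}, the same holds for $\cS^\lambda(a)$. It
remains to cancel $C_n$ using \eqref{eq:sergeev}.
\end{proof}

\section{Non-spin characters and the prime $2$}\label{sec:nonspin}

Let $B$ be the $p$-block of $S_n$ with core $\gamma$ and weight $w>0$, and
put $m=|\gamma|$. A Sylow $p$-subgroup $P$ of $S_{pw}$ is a defect group of
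$B$. The Brauer correspondent $b$ consists of the characters
$\chi_\gamma\boxtimes\psi$ with $\psi\in\Irr(N_{S_{pw}}(P))$. Height zero
is characterized on both sides as in \S\ref{sub:normalizer}, with the
ordinary core tower \cite[\S11]{Ol}. The conjugate partition is denoted by
$\lambda'$. If $\lambda=\lambda'$, Frobenius's formula for the characters
of $A_n$ \cite[2.5.13]{JK} gives
\[
\delta(\lambda):=\delta(\chi_\lambda)\sim\prod h^*,
\]
where $h$ runs over the diagonal hook lengths of $\lambda$.

\begin{lemma}\label{lem:induced}
Let $K\leq H$, and let $W$ be an $FK$-module which induces to an absolutely
irreducible module with character $\chi$. Suppose that $s\in N_H(K)$ and
$f\in\GL(W)$ are such that $s^2=1$, $f^2$ is a scalar, and
$fk=\eps(k)(sks)f$ for all $k\in K$. Then $\eps\chi=\chi$ and
$\delta(\chi)\sim\eps(s)f^2$.
\end{lemma}

\begin{proof}
The map $h\otimes x\mapsto\eps(h)hs\otimes fx$ is well defined on
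$FH\otimes_{FK}W$. It is an associator, with square $\eps(s)f^2$.
\end{proof}

\subsection{Odd primes}

The next result is a form of the theorem of Brunat--Nath \cite{BN1} that
keeps track of the action of $S_n$.

\begin{proposition}\label{prop:nonspin}
Let $p$ be odd. There are bijections $\chi_\lambda\mapsto\psi_\lambda$ from
$\Irr_0(B)$ to $\Irr_0(b)$, one for each block $B$ of weight $w$, with the
following properties. The character $\psi_\lambda$ is afforded over $F$, we
have $\psi_{\lambda'}=\eps\psi_\lambda$ and
$(|N_{S_n}(P)|/\psi_\lambda(1))^2\approx h(\lambda)^2$, and
$\delta(\psi_\lambda)\sim\delta(\lambda)$ if $\lambda=\lambda'$.
\end{proposition}

\begin{proof}
Row $\beta$ of the core tower is indexed by $\{0,\dots,p-1\}^\beta$.
Conjugating $\lambda$ conjugates all entries and applies $i\mapsto p-1-i$
to the indices \cite[\S3]{Ol}. Identify $\{0,\dots,p-1\}$ with $\Irr(G_p)$
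so that this involution becomes association. Row $\beta$ is then a family
$(\lambda_\phi)$ indexed by $\phi\in\Irr(G_p^\beta)$. In the notation of
\eqref{eq:normalizer}, set
\[
K=S_m\times\prod_{\beta,\phi}L_\beta\wr S_{|\lambda_\phi|},\qquad
\psi_\lambda=\Ind_K^{N_{S_n}(P)}\Bigl(\chi_\gamma\boxtimes
\mathop{\boxtimes}_{\beta,\phi}\widehat\phi\,\chi_{\lambda_\phi}\Bigr),
\]
where $\widehat\phi$ is the standard extension of
$\phi^{\boxtimes|\lambda_\phi|}$ to the wreath product. By the character
theory of wreath products \cite[\S4.3]{JK}, this is a bijection onto
$\Irr_0(b)$, and $\psi_\lambda$ is afforded over $F$. As $p^\beta$ is odd,
$\eps$ restricts to the sign character of the top group of each wreath
product, whence $\psi_{\lambda'}=\eps\psi_\lambda$. The $p'$-part of
$|L_\beta|/\phi(1)$ is a power of $p-1$, so the assertion on degrees
follows from Proposition~\ref{prop:tower}(iii).

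Let $\lambda=\lambda'$. Denote by $\mu_\beta$ the middle entry of row
$\beta$, with $\mu_0=\gamma$, and put
$l=\sum_{\beta\geq1}(n_\beta-|\mu_\beta|)/2$. We apply
Lemma~\ref{lem:induced}. Let $s$ exchange the factors of $K$ indexed by
$\phi$ and $\eps\phi$ whenever these differ, so that $\eps(s)=(-1)^l$. The
modules of two such factors are associate, and we let $f$ flip them. On the
remaining factors, let $f$ be the tensor product of associators for the
$\chi_{\mu_\beta}$ and of the same associator for each copy of $\Phi$. This
gives
\begin{equation}\label{eq:delta}
\delta(\psi_\lambda)\sim(-1)^l\prod_{\beta\geq0}
(p^*)^{\beta|\mu_\beta|}\,\delta(\mu_\beta).
\end{equation}

On the global side, let $\mu$ be the middle component of the $p$-quotient
of $\lambda$. The diagonal hook lengths of $\lambda$ divisible by $p$ are
$p$ times those of $\mu$, and their number is congruent to $|\mu|$ modulo
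$2$. The others are reduced to those of $\gamma$ by $(w-|\mu|)/2$ moves,
each of which replaces $h$ by $h-2p$ or deletes a pair $h$, $2p-h$. Since
$(h-2p)^*\sim-h^*$ and $h^*(2p-h)^*\sim-1$, we get
\[
\delta(\lambda)\sim\delta(\gamma)\,(-1)^{(w-|\mu|)/2}\,(p^*)^{|\mu|}\,
\delta(\mu).
\]
Now iterate. As $p$ is odd, the size of a partition has the parity of the
total size of its tower. So the $j$th iterated middle component has size
congruent to $\sum_{\beta\geq j}|\mu_\beta|$, and the exponents of $p^*$
add up to $\sum\beta|\mu_\beta|$ modulo $2$. The number $(w-|\mu|)/2$ is
the total size of the components to the left of $\mu$. So the exponents of
$-1$ add up, modulo $2$, to the total size $l$ of the entries to the left
of the middle of the tower. Thus $\delta(\lambda)$ is also given by
\eqref{eq:delta}.
\end{proof}

\subsection{The prime $2$}

Let $p=2$. The blocks of $\tSym_n$ and $\tAlt_n$ correspond to those of
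$S_n$ and $A_n$, and their defect groups are the preimages of the defect
groups of the latter. For $w>0$, the block $B$ covers a unique block of
$A_n$, with defect group $P_0=P\cap A_n$. We use the following standard
fact (see \cite[Theorem~4.4]{Mu}): for a finite group $G$, any prime $p$,
and $\chi\in\Irr_0(G\mid D)$,
\begin{equation}\label{eq:kernel}
Z(G)\cap D'\leq\ker\chi .
\end{equation}

\begin{proposition}\label{prop:two}
Let $G=\tSym_n$ and $w\geq1$, or $G=\tAlt_n$ and $w\geq2$. Consider the
$2$-block of $G$ determined by $B$, with defect group $D$. The components
of $F\tSym_n$ and of $FN_{\tSym_n}(D)$ to which the height-zero characters
of this block and of its Brauer correspondent belong are central simple,
and there is a bijection between them preserving the class.
\end{proposition}

\begin{proof}
Let $m_\beta$ be the size of row $\beta$ of the $2$-core tower of
$\lambda$, and let $s(w)$ be the sum of the binary digits of $w$. The hook
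formula shows that $\chi_\lambda\in B$ has height
$\sum_{\beta\geq1}m_\beta-s(w)$. Hence $|\Irr_0(B)|=|P:P'|$. If
$\lambda=\lambda'$, then $m_\beta=2k_\beta$ is even for $\beta\geq1$, and
$w=\sum k_\beta2^\beta$. So the height is at least $\sum k_\beta\geq1$. It
equals $1$ exactly when $w=2^\beta$ and $k_\beta=1$, which occurs for $w/2$
partitions.

\emph{The group $\tSym_n$.} We have $N_{S_n}(P)=S_m\times P$, and
$\Irr_0(b)$ consists of the $\chi_\gamma\boxtimes\psi$ with $\psi$ linear.
So the non-spin characters give $|P:P'|/2$ components of class $\la1\ra$ on
each side. If $w\geq2$, then $D$ contains the quaternion preimage of the
four-group of $A_4$. Thus $z\in D'$, and by \eqref{eq:kernel} no spin
character has height zero on either side.

Let $w=1$. Then $|D|=4$, so by the Brauer--Feit theorem both blocks have at
most four characters, all of height zero. Write $\gamma=(j,j-1,\dots,1)$,
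and let $\pi=(2j-1,2j-5,\dots)$. By \cite[Theorem~4.1]{BO}, a spin
character lies in the $2$-block of the partition obtained by splitting each
part $x$ of its label into $\lceil x/2\rceil$ and $\lfloor x/2\rfloor$.
Hence $\pi$ lies in the block of $\tSym_m$ with core $\gamma$, and
$\pi\cup(2)$ lies in the block of $\tSym_n$ under consideration. The two
remaining characters on each side therefore come from
$\cS^{\pi\cup(2)}(a)$ and from $\cS^\pi(a)\ho\cS^{(2)}(a)$. These have the
same class by Proposition~\ref{prop:global}.

\emph{The group $\tAlt_n$.} Again $z\in D'$, so we may work in $A_n$. We
have $N_{S_n}(P_0)=S_m\times R$, where $R=S_4$ if $w=2$. If $w\geq3$, then
$R=P$, since the Sylow $2$-subgroups of $A_{2w}$ are self-normalizing. The
characters $\chi_\gamma\boxtimes\psi$ with $\psi\in\Irr(R)$ form a block
with defect group $P$, which induces to $B$. By the Harris--Kn\"orr theorem
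\cite{HK}, the unique block of $N_{A_n}(P_0)$ that it covers is the
required Brauer correspondent. On each side, a height-zero character of the
even subgroup lies either under a character of height zero, or under a
self-associate character of height one. Characters of the first kind give
$|P:P'|/2$ components of class $\la1\ra$ on each side. By
Lemma~\ref{lem:split}, it remains to compare the number of characters of
the second kind and their invariants $\delta$.

Let $\lambda=\lambda'$. Its diagonal hook lengths are reduced to those of
$\gamma$ by $w/2$ moves, each of which replaces $h$ by $h-4$ or deletes the
pair $1,3$. Each move multiplies $\prod h^*$ by $5$ modulo $8$. So
$\delta(\lambda)\sim5^{w/2}\delta(\gamma)$.

Locally, we need the self-associate $\psi\in\Irr(R)$ with $\psi(1)_2=2$,
and $\delta(\chi_\gamma\boxtimes\psi)\sim\delta(\gamma)\delta(\psi)$. If
$w=2$, there is one, namely $\chi_{(2,2)}$, and $\delta(\psi)=-3\sim5$. If
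$w$ is not a power of $2$, there is none, because $P$ is then a direct
product of at least two groups containing odd permutations. If
$w=2^\beta\geq4$, then $P=Q\wr S_2$, where $Q$ is a Sylow $2$-subgroup of
$S_w$ and $Q/Q'$ is elementary abelian of order $w$. The characters of
degree $2$ are induced from $\theta\boxtimes\theta'$, where $\theta$ and
$\theta'$ are distinct linear characters of $Q$. Such a character is
self-associate if and only if $\theta'=\eps\theta$. So there are $w/2$ of
them, all afforded over $\Q$, and Lemma~\ref{lem:induced} gives
$\delta(\psi)\sim(-1)^w=1\sim5^{w/2}$. The two sides agree in all cases.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $D\leq\la z\ra$, then $N=G$ and we take the identity. Otherwise $D$
determines a weight $w>0$, and we treat the blocks of that weight.

If $p=2$, then (iii) is vacuous. Each block in Proposition~\ref{prop:two}
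is stable under association or conjugation, as appropriate, and we apply
Lemma~\ref{lem:BW} to the components matched there.

Let $p$ be odd and $G=\tSym_n$. For spin blocks, apply Lemma~\ref{lem:BW}
to the components matched in Theorem~\ref{thm:spin}. This gives (i), (ii)
and (iv), together with
$\chi(1)^2\approx|G:N|^2\,\Omega(\chi)(1)^2$, which is (iii). For non-spin
blocks, put $\Omega(\chi_\lambda)=\psi_\lambda$ and use
Proposition~\ref{prop:nonspin}.

Finally, let $p$ be odd and $G=\tAlt_n$. By Lemma~\ref{lem:split}, the
components containing $\chi_\lambda$ and $\psi_\lambda$ have the same
class. We use the second bijection of Lemma~\ref{lem:BW} for these
components and for those of Theorem~\ref{thm:spin}. Passing to a subgroup
of index $2$ changes neither heights nor defect groups. The description by
towers shows that a block $B$ of $\tSym_n$ of positive weight and its
Brauer correspondent both contain characters that are not self-associate.
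So each covers a unique block of the even subgroup, and these two blocks
are Brauer correspondents by \cite{HK}. Properties (i)--(iv) follow as
before.
\end{proof}

\begin{remark}\label{rk:extensions}
For $G=\tAlt_n$ and $D\not\leq\la z\ra$, the bijection $\Omega$ was
obtained in every case from Lemma~\ref{lem:BW}. Hence, if
$\theta\in\Irr_0(G\mid D)$ extends to $\tSym_n$, then $\cH$ permutes its
two extensions in the same way as the two extensions of $\Omega(\theta)$ to
$N_{\tSym_n}(D)$.
\end{remark}

\begin{remark}
Non-trivial Schur indices do occur. For $p=5$ and $\eta=-1$, the component
of $F\tSym_5$ labelled by $(5)$ has class
$\la5a\ra-5\la a\ra=\la10\ra+\la2\ra$, and the quaternion algebra $(10,2)$
does not split over $\Q_5$.
\end{remark}

\section{The inductive condition}\label{sec:inductive}

\subsection{Relations between $\cH$-triples}

We recall the definitions of \cite{NSV,Chen} in the situation that we need.
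Let $V\trianglelefteq G$, let $D\leq V$ be a $p$-subgroup, and put
$H=N_G(D)$ and $M=N_V(D)$. Assume that $G=VH$. Let
$\theta\in\Irr_0(V\mid D)$ and $\varphi\in\Irr_0(M\mid D)$ have the same
stabilizer in $H\times\cH$, and assume that $G$ preserves the $\cH$-orbit
of $\theta$.

There is a projective representation $\cP$ of $G_\theta$ associated with
$\theta$, with entries in $\Q^{\rm ab}$ and with a factor set consisting of
roots of unity. For $(h,\sigma)\in(H\times\cH)_\theta$, the map
$x\mapsto\cP(hxh^{-1})^\sigma$ is similar to $\mu_{h,\sigma}\cP$ for a
unique function $\mu_{h,\sigma}$ on $G_\theta/V$. One writes
\begin{equation}\label{eq:relation}
(G,V,\theta)_\cH\geq_c(H,M,\varphi)_\cH
\end{equation}
if $\cP$ and a similar projective representation $\cP'$ of $H_\theta$
associated with $\varphi$ can be chosen with the same factor set on
$H_\theta$, the same scalars on $C_G(V)$, and the same functions
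$\mu_{h,\sigma}$. For $V\leq J\leq G_\theta$, such a pair gives a bijection
$\tr(\mathcal Q\otimes\cP)\mapsto\tr(\mathcal Q\otimes\cP')$ from
$\Irr(J\mid\theta)$ to $\Irr(J\cap H\mid\varphi)$. One writes $\geq_b$ if,
for every $J$, the block of the local character induces to the block of the
global one.

Let $U$ be the universal covering group of a simple group. The inductive
Alperin--McKay--Navarro condition holds if, for every non-central defect
group $D$ of $U$ and $\Gamma=\Aut(U)_D$, there is a
$\Gamma\times\cH$-equivariant bijection
$\Irr_0(U\mid D)\to\Irr_0(N_U(D)\mid D)$ with the following properties. It
respects central characters and the Brauer correspondence, and
corresponding characters $\theta$ and $\varphi$ satisfy $\geq_b$ for
\[
V=U/(Z(U)\cap\ker\theta),\qquad G=V\rtimes\Gamma_{\theta^\cH}.
\]
(Chen allows a larger subgroup in place of $N_U(D)$.) The condition of
\cite{NSV} asks only for $\geq_c$, with $D$ a Sylow subgroup.

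Factoring out a central subgroup of $U$ in the kernels of $\theta$ and
$\varphi$ does not affect heights or the Brauer correspondence. Since $U$
is perfect, it does not affect $\geq_c$ either. By the butterfly theorem
\cite[Theorem~2.9]{NSV}, relation \eqref{eq:relation} depends only on the
group of automorphisms of $V$ induced by $G$.

The next lemma applies to every $A_n$, and disposes of the block condition.
Its proof follows the use of Dade's ramification group in \cite{KS}.

\begin{lemma}\label{lem:blocks}
Suppose that \eqref{eq:relation} holds, that the blocks of $\theta$ and
$\varphi$ are Brauer correspondents, and that $G/VC_G(V)$ is an elementary
abelian $2$-group. Then $(G,V,\theta)_\cH\geq_b(H,M,\varphi)_\cH$.
\end{lemma}

\begin{proof}
Let $(\cP,\cP')$ give \eqref{eq:relation}, with factor set $\alpha$. Let
$\mathcal O$ be the valuation ring of a large enough finite extension of
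$F$, and denote reduction to its residue field by a bar. For
$g\in G_\theta/V$, let $Z_g$ be the $\mathcal O$-span of the sums of the
$V$-conjugacy classes in the coset $g$. For $c\in Z_g$, let $c^\circ$ be
the part of $c$ supported on $C_G(D)$. By Schur's lemma, $\cP(c)$ and
$\cP'(c^\circ)$ are scalars. They lie in $\mathcal O$, since a power of
each is a root of unity times a value of a central character. Let $f_g(c)$
and $f'_g(c)$ be their reductions. For $c\in Z_g$ and $d\in Z_h$, we have
\[
f_g(c)f_h(d)=\overline{\alpha(g,h)}\,f_{gh}(cd).
\]
The same rule holds for $f'$, because $c\mapsto c^\circ$ reduces to the
Brauer homomorphism. The hypothesis on blocks says that $f_1=f'_1$. Since
$c^{|G_\theta:V|}\in Z_1$, the linear forms $f_g$ and $f'_g$ have the same
kernel.

The elements $g$ with $f_g\neq0$ thus form a subgroup, on which
$f_g=\lambda(g)f'_g$ for a homomorphism $\lambda$. This subgroup contains
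$VC_G(V)/V$, and $\lambda$ is trivial there because $\cP$ and $\cP'$ have
the same scalars on $C_G(V)$. Hence $\lambda$ is the reduction of the
restriction of a homomorphism
$\widehat\lambda:G_\theta/VC_G(V)\to\{\pm1\}$. As $\widehat\lambda$ is
fixed by $H\times\cH$, the pair $(\cP,\widehat\lambda\cP')$ still gives
\eqref{eq:relation}. So we may assume that $f_g=f'_g$ for all $g$.

Now let $V\leq J\leq G_\theta$, and take $\mathcal Q$ with entries in
$\mathcal O$. Write a class sum of $J$ as $c=\sum c_g$ with $c_g\in Z_g$.
The scalars $(\mathcal Q\otimes\cP)(c)$ and
$(\mathcal Q\otimes\cP')(c^\circ)$ both reduce to the scalar matrix
$\sum f_g(c_g)\overline{\mathcal Q(g)}$. Since $J\cap H=N_J(D)$, this is
the required block induction \cite[Theorem~4.14]{Nav98}.
\end{proof}

\begin{lemma}\label{lem:criteria}
Suppose that $\theta$ and $\varphi$ lie over the same character of $Z(V)$.
Then \eqref{eq:relation} holds in each of the following cases.
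\begin{enumerate}[\rm(a)]
\item $G_\theta=VC_G(V)$.
\item $\varphi$ has multiplicity one in $\theta_M$.
\item $C_G(V)=Z(V)$, and there are extensions $\tilde\theta$ to $G_\theta$
and $\tilde\varphi$ to $H_\theta$ such that each element of
$(H\times\cH)_\theta$ multiplies both by the same linear character of
$G_\theta/V$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), let $\omega(c)$ be the scalar $\cP(c)$ for $c\in C_G(V)$, and let
$\mathcal X$ afford $\varphi$. Put $\cP'(xc)=\omega(c)\mathcal X(x)$ for
$x\in M$. The factor sets and the functions $\mu_{h,\sigma}$ are given by
the same expressions in $\omega$ on both sides. In (b), let $\cP'$ be the
action of $\cP|_{H_\theta}$ on the $\varphi$-isotypic subspace. A
similarity defining $\mu_{h,\sigma}$ for $\cP$ restricts to one for $\cP'$.
In (c), take representations affording the extensions.
\end{proof}

\subsection{The generic case}\label{sub:generic}

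\begin{proof}[Proof of Theorem~\ref{thm:inductive} for $n\neq6,7$]
Here $U=\tAlt_n$, and $\tSym_n$ induces all automorphisms of $U$, with
centralizer $\la z\ra$. The bijection of Theorem~\ref{thm:main} is
$\Gamma\times\cH$-equivariant and respects blocks and central characters.
To check \eqref{eq:relation}, we may take for $G$ the stabilizer of
$\theta^\cH$ in $\tSym_n$. If $\theta$ is not $\tSym_n$-invariant,
Lemma~\ref{lem:criteria}(a) applies. Otherwise
Lemma~\ref{lem:criteria}(c) applies, by Remark~\ref{rk:extensions}. We
conclude by Lemma~\ref{lem:blocks}.
\end{proof}

\subsection{The exceptional covering groups}

For $n=6,7$, the centre $Z$ of $U$ has order $6$. Let $Z_3$ be its subgroup
of order $3$, let $\nu\in\Irr(Z)$, and put $N=N_U(D)$. Character values are
taken from the Atlas \cite{At}. By Lemma~\ref{lem:blocks}, we need only an
equivariant bijection which respects blocks and central characters and
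satisfies \eqref{eq:relation}.

\begin{proof}[Proof of Theorem~\ref{thm:inductive} for $n=7$]
The characters trivial on $Z_3$ are covered by \S\ref{sub:generic}. The
outer automorphism $o$ inverts $Z_3$, so Lemma~\ref{lem:criteria}(a)
applies to all the others. Fix $\nu$ non-trivial on $Z_3$. Let
$\sigma\in\cH$ act on the characters over $\nu$ as $\sigma$ if it fixes
$\sqrt{-3}$, and as $o\sigma$ otherwise. It suffices to find a
block-preserving bijection over $\nu$ that commutes with this twisted
action.

The degrees over $\nu$ are $6,15,15,21,21,24,24$ if $\nu$ has order $3$,
and $6,6,24,24,36$ if it has order $6$. The two characters of degree $24$
differ by the sign of $\sqrt{-7}$ on elements of order $7$. For $\nu$ of
order $6$, the two characters of degree $6$ take the values $\pm\sqrt2$ on
elements of order $8$. In both cases $o$ exchanges the two classes
concerned. So the twisted action permutes these pairs like $\pm\sqrt{21}$
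and $\pm\sqrt{-6}$ respectively. It fixes the other characters, which are
determined by their degrees and their values on involutions.

For $p=7$, $5$ and $2$, there is at most one block over $\nu$ with
non-central defect group, and that group is a Sylow subgroup.

If $p=7$, then $\cH$ fixes $\sqrt{-3}$ and $\sqrt2$, and
$N=Z\times(7{:}3)$. Each side has three fixed characters of height zero and
one pair permuted like $\pm\sqrt{-7}$.

If $p=5$, then $21$ and $-6$ are squares in $F$, so the five global
characters of height zero are fixed. We have $N=Z_3\times(D\rtimes\la y\ra)$
with $y$ of order $8$. Over $\nu$ there are four linear characters and one
of degree $4$. The transposition centralizing $D$ sends $y$ to $zy=y^5$,
and an element of $\cH$ moving $\sqrt{-3}$ raises the $8$th roots of unity
to the fifth power. So all five local characters are fixed.

If $p=2$, then by \eqref{eq:kernel} we may take $\nu$ of order $3$. The
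four characters of odd degree are fixed. We have
$N/\la z\ra=Z_3\times D_8$, with $D_8$ dihedral of order $8$ and
centralized by a transposition. So the four linear characters over $\nu$
are fixed too.

If $p=3$, a Sylow subgroup has derived subgroup $Z_3$, so by
\eqref{eq:kernel} it contributes no characters over $\nu$. There is one
other block with non-central defect group. It is non-spin, and $D$ is the
preimage of $\la(1,2,3)\ra$. Its characters over $\nu$ have degrees
$6,15,21$, as the central characters on the class of involutions show, and
they are fixed. In $U/\la z\ra$, the centralizer of $D$ is $C=D\times K$,
where $K$ is the four-group on $\{4,5,6,7\}$. The quotient of the
normalizer by $C$ is $S_3$. It acts faithfully on the three characters of
$D$ over $\nu$, and on the three non-trivial characters of $K$, over which
the Brauer correspondent lies. Its orbits on pairs of such characters have
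lengths $3$ and $6$. So the local characters over $\nu$ have degrees
$3,3,6$. The first two take the values $1$ and $-1$ on the unique class of
involutions outside $C$. Hence all three are fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inductive} for $n=6$]
Write $\Out(U)=\{1,o_1,o_2,o_3\}$, where $o_1$, $o_2$ and $o_3$ come from
$S_6$, $\operatorname{PGL}_2(9)$ and $M_{10}$. Then $o_1$ and $o_2$ invert
$Z_3$, while $o_1$ and $o_3$ exchange the two classes of elements of order
$5$, and also the two classes of elements of order $8$. The degrees over
$\nu$ are as follows.
\[
\begin{array}{c|cccc}
\text{order of }\nu&1&2&3&6\\\hline
\text{degrees}&1,5,5,8,8,9,10&4,4,8,8,10,10&3,3,6,9,15&6,6,12,12
\end{array}
\]
Every non-central defect group $D$ is a Sylow subgroup, and
$C_U(D)\leq ZD$. So any bijection respecting central characters respects
blocks. Below, $e$ denotes an integer such that a given $\sigma\in\cH$ acts
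as $\xi\mapsto\xi^{p^e}$ on roots of unity of order prime to $p$.

\emph{The prime $3$.} Johansson \cite{Jo} proved that the simple groups of
Lie type satisfy the condition of \cite{NSV} in their defining
characteristic, including those with exceptional Schur multiplier. This
applies to $A_6=\operatorname{PSL}_2(9)$. As $N$ is maximal in $U$, it is
the local subgroup in that condition, and we have the required bijection.

\emph{The prime $2$.} By \eqref{eq:kernel} we work modulo $z$, where $N$
becomes $Z_3\times D_8$. The linear characters of $D_8$ are $1$, a
character $\rho$ with cyclic kernel, and two others $\alpha_1,\alpha_2$.
The last two are fixed by $o_1$ and exchanged by $o_2$, as are the two
characters of degree $5$. For $\nu=1$, send the characters of degrees
$1,9,5,5$ to $1,\rho,\alpha_1,\alpha_2$. For $\nu$ of order $3$, send those
of degrees $15$ and $9$ to $\nu\boxtimes1$ and $\nu\boxtimes\rho$. On
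elements of orders $2$ and $4$, the characters of degrees $5$, $9$ and $15$
take the values $(1,-1)$, $(1,1)$ and $(-1,-1)$. So each image occurs once
in the restriction, and Lemma~\ref{lem:criteria}(b) applies. The four
characters of degree $3$ form a regular $\Out(U)$-orbit, on which $\sigma$
acts as $o_1^e$. The same is true of the four characters
$\nu\boxtimes\alpha_i$ with $\nu$ of order $3$. We match these orbits and
use Lemma~\ref{lem:criteria}(a).

\emph{The prime $5$.} The group $N$ is the direct product of $Z_3$ and a
dicyclic group of order $20$. Over each $\nu$ it has two linear characters
and two of degree $2$. The group $U$ has one pair of characters over $\nu$
which are irrational on $D$. Their degrees are $8$, $8$, $3$, $12$ for
$\nu$ of order $1$, $2$, $3$, $6$. Each has a unique constituent of degree
$2$ on $N$ with odd multiplicity, and we send it to that constituent. This
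is an equivariant bijection. The multiplicity is $1$, except in degree
$12$, where the stabilizer in $\Out(U)$ is trivial. So
Lemma~\ref{lem:criteria}(b) or (a) applies. It remains to match the other
$5'$-characters with the linear characters of $N$.

The two linear characters over the $\nu$ of order $2$ are fixed by $\cH$
and by $o_1$. They are exchanged by $o_2$, as one sees in the normalizer of
a non-split torus of $\GL_2(9)$. The two characters of degree $4$ behave in
the same way, and the bijection of Theorem~\ref{thm:main} matches these
pairs, since they are the only $\cH$-fixed characters of height zero over
$\nu$. The stabilizer of their $\cH$-orbits in $\Out(U)$ is $\la o_1\ra$,
so \S\ref{sub:generic} gives \eqref{eq:relation}.

Over the two characters $\nu$ of order $6$, the four characters of degree
$6$ form a regular $\Out(U)$-orbit. They take the values $\pm\sqrt2$ on
elements of order $8$, so $\sigma$ acts on them as $o_1^e$. The same holds
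for the four linear characters of $N$, and Lemma~\ref{lem:criteria}(a)
applies.

For $\nu$ of order $1$ or $3$, let $s$ be the non-trivial linear character
of the dihedral group of order $10$. Send the trivial character, and the
characters of degree $9$ with $\nu\neq1$, to $\nu\boxtimes1$. The
multiplicity is $1$. Send the remaining character $\theta$, of degree $9$
if $\nu=1$ and of degree $6$ otherwise, to $\varphi=\nu\boxtimes s$. We
apply Lemma~\ref{lem:criteria}(c) with $G=A_6.2^2$ or $G=3.A_6.2^2$
respectively. The quotient of $H$ by $Z(V)D$ is abelian of exponent $4$,
the group $H_\theta$ is the direct product of $Z(V)$ and a $3'$-group, and
$\cH$ fixes $\sqrt{-1}$. So $\varphi$ has an extension fixed by
$(H\times\cH)_\theta$. We must find such an extension of $\theta$.

In degree $9$, the action on the projective line over $\mathbb F_9$ gives a
rational extension to $G$. In degree $6$, we have $G_\theta=3.M_{10}$. An
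extension of $\theta$ takes the values $\pm\sqrt{-2}$ on the two classes of
elements of order $8$ outside $V$, and these classes are fused in $G$. If
$(h,\sigma)$ fixes $\theta$, then $h\notin G_\theta$ exactly when $e$ is
odd, that is, exactly when $\sigma$ moves $\sqrt{-2}$. So $(h,\sigma)$
fixes the extension. This completes the proof.
\end{proof}

\end{document}
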